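\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cir}{\mathbb{T}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\tint}{\mathscr{T}}
\newcommand{\multi}{\mathcal{M}}
\newcommand{\hist}{\mathcal{G}}

\title[Sharpness and its failure in the random stirring model]{Sharp phase transition for random stirring on trees of low degree, and its failure on other graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the random stirring model on the rooted regular tree of offspring degree $d$ has a single critical point for infinite cycles whenever $d\ge3$. The same holds for the random loop model, for every proportion of crosses. This was previously known for $d\ge16$; among regular trees, only the binary tree remains open. We also construct a quasi-transitive graph on which random stirring has infinite cycles at one time and only finite cycles at a later time. Angel's conjecture that the transition is sharp on every graph is therefore false.
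\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected graph of bounded degree, and let its edges ring at the times of independent rate-one Poisson processes. Start from the identity permutation of $V(G)$, and transpose the endpoints of each edge whenever it rings. The permutation $\sigma_t$ reached at time $t$ is the random stirring model. It is the case $u=1$ of the random loop model with parameter $u\in[0,1]$, which we define in Section~\ref{secloops}.

Write $\tint^G_u$ for the set of $t>0$ at which an infinite loop exists almost surely. Thus $\tint^G_1$ is the set of times at which $\sigma_t$ has an infinite cycle. An extra transposition may split a cycle, so there is no evident reason for this set to be a half-line. Conjecture~9 of Angel~\cite{angel}, in the form recorded in~\cite{hammondone}, asserts that
\begin{equation}\label{eqconj}
\inf\tint^G_1=\sup\big([0,\infty)\setminus\tint^G_1\big)\quad\text{for every $G$ with $\tint^G_1\neq\emptyset$.}
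\end{equation}

Let $\tree$ be the tree with root $\phi$ in which every vertex has $d$ offspring. Hammond~\cite{hammondtwo} proved (\ref{eqconj}) for $\tree$ when $d\ge764$. The best result so far is $d\geq16$, due to Betz, Ehlert, Lees and Roth~\cite{belr}, who build on Hammond and Hegde~\cite{hh}. Set
\[
t_3=\frac{13}{20},\qquad t_d=\frac{5}{2(d+1)}\quad\text{for }d\ge4 .
\]

\begin{theorem}\label{thmmain}
Let $d\ge3$ and $u\in[0,1]$. There exists $T_c=T_c(d,u)\in\big[\log\frac{d}{d-1},\,t_d\big)$ such that
\[
\tint^{\tree}_u=(T_c,\infty).
\]
For $t\le T_c$, almost surely every loop is finite. For $t>T_c$, the loop through $(\phi,0)$ is infinite with positive probability. In particular, the cycle of $\phi$ in $\sigma_t$ is infinite with positive probability if and only if $t>T_c(d,1)$.
\end{theorem}

Our second result shows that some hypothesis on the graph is needed. Recall that a graph is quasi-transitive if its automorphism group has finitely many orbits on vertices.

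\begin{theorem}\label{thmcounter}
There exist a connected quasi-transitive graph $G$ of bounded degree and times $0<s_1<s_2$ with the following property. Almost surely, $\sigma_{s_1}$ has an infinite cycle and every cycle of $\sigma_{s_2}$ is finite. Hence {\rm(\ref{eqconj})} is false.
\end{theorem}

We do not settle the case $d=2$ of Theorem~\ref{thmmain}; the obstacle is explained at the end of Section~\ref{sechigh}. The graph in Theorem~\ref{thmcounter} is not transitive, so the theorem does not bear on T\'oth's conjecture of a sharp transition for transitive graphs such as $\mathbb{Z}^3$.

\subsection{Glossary of notation}
The recurring symbols are listed with the section that defines them.

\medskip
\begin{center}
\begin{tabular}{lll}
$d_v$, $|v|$ & offspring number and depth of $v$ & \ref{sectools}\\
$e_w$ & the edge from $w$ to its parent & \ref{sectools}\\
$G_{[v]}$, $G_n$ & descendant graph of $v$; truncation at depth $n$ & \ref{sectools}\\
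$\hist_w$ & information available on first arrival at $w$ & \ref{secsojourn}\\
$\ell_n(v,w)$ & length on the pole at $v$ of a loop, branch of $w$ removed & \ref{secsojourn}\\
$\multi$ & the multi-cluster of the root & \ref{secmono}\\
$p_n(v,w)$ & probability that the sojourn at $v$ visits $w$ & \ref{secsojourn}\\
$R(t)$ & mean number of exits from $\multi$ & \ref{secmono}\\
$S_w$ & the set of stops on the pole at $w$ & \ref{secsojourn}
\end{tabular}
\end{center}

\subsection{Bars, loops and the meander}\label{secloops}

We use the vocabulary of~\cite{hammondtwo}. Let $\cir=\mathbb{R}/\mathbb{Z}$. The \emph{pole} at a vertex $v$ is the circle $\{v\}\times\cir$. A \emph{bar} is a point $(e,h)\in E(G)\times\cir$; it is supported on $e$ and has height $h$. If $e=\{v,w\}$, its \emph{joints} are $(v,h)$ and $(w,h)$. The bars form a Poisson process of intensity $t$ on each edge. Independently, each bar is a \emph{cross} with probability $u$ and a \emph{reversal} otherwise.

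The \emph{meander} moves along a pole at unit speed. When it meets a joint, it jumps to the other joint of the same bar. It keeps its direction at a cross and changes direction at a reversal. Equivalently, we cut the poles at all joints and rejoin the ends according to this rule. The components of the resulting one-dimensional manifold are the \emph{loops}, and the meander traces one of them.

A loop is infinite if it meets infinitely many poles. A finite loop is a closed curve, so the meander returns to its starting point having covered each point of the loop once, joints aside. The law of the bars is invariant under rotations and reflections of $\cir$.

When $u=1$, running the upward meander from $(v,0)$ for unit time realizes $\sigma_t(v)$. Loops then correspond to cycles, and a finite loop has as many points at a given height as its cycle has elements.

\subsection{Earlier work on the transition}

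Random stirring was introduced by Harris~\cite{harris}, and T\'oth~\cite{toth} related its cycles to the quantum Heisenberg ferromagnet. The loop model with general $u$ is due to Ueltschi~\cite{ueltschi}. Schramm~\cite{schramm} described the macroscopic cycles on the complete graph. Elboim and Sly~\cite{es} found infinite cycles at large times on lattices of dimension at least five.

On regular trees, Angel~\cite{angel} obtained infinite cycles on a bounded interval of times for $d\ge4$. Hammond~\cite{hammondone} obtained them at all large times for $d\geq2$, with the explicit threshold $101/d$ when $d\ge55$. In~\cite{hammondtwo}, he joined these two ranges to the subcritical one by a monotonicity argument. For general $u$, Bj\"ornberg and Ueltschi~\cite{bu} located the transition to second order in $1/d$. Hammond and Hegde~\cite{hh} proved that it is sharp for $d\ge56$, and that infinite loops exist when $d\ge16$ and $t\ge0.495$.

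Betz, Ehlert, Lees and Roth~\cite{belr} proved that, for $d\ge3$, exactly one transition occurs in $(0,d^{-1/2})$, and they expanded its location in powers of $1/d$. Together with~\cite{hh}, this gave sharpness for $d\ge16$. They left open whether the finite-loop phase can reappear at larger $t$ when $3\le d\le15$. Theorem~\ref{thmmain} shows that it cannot. In particular, our $T_c$ is their critical parameter, and their estimates apply to it. For recent work on Galton--Watson trees, see~\cite{klm,klmtwo}.

\subsection{Above and below $t_d$}

The main step towards Theorem~\ref{thmmain} is the next result, which does not require the tree to be regular.

\begin{theorem}\label{thmhigh}
Let $d\ge3$ and $u\in[0,1]$. Let $G$ be a rooted tree of bounded degree in which every vertex has at least $d$ offspring. If $t\geq t_d$, then the loop through $(\phi,0)$ is infinite with positive probability, and $t\in\tint^G_u$.
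\end{theorem}

Below $t_d$ we use a renewal description.

\begin{proposition}\label{propmono}
Let $d\ge3$, $u\in[0,1]$ and $G=\tree$. There is a differentiable function $R$ on $(0,t_d]$ such that
\begin{enumerate}
\item the loop through $(\phi,0)$ is infinite with positive probability if and only if $R(t)>1$;
\item $R'(t)>0$ whenever $R(t)\ge1$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof of Theorem~\ref{thmmain}.}
If $t\le\log\frac d{d-1}$, the edges that support a bar do not percolate, so $R(t)\le1$. By Theorem~\ref{thmhigh}, $R(t_d)>1$. Hence $T_c=\inf\{t\le t_d:R(t)>1\}$ lies in $[\log\frac d{d-1},t_d)$, and $R\le1$ on $(0,T_c]$, with $R(T_c)=1$. Proposition~\ref{propmono}(2) gives $R>1$ on $(T_c,t_d]$, and Theorem~\ref{thmhigh} covers $[t_d,\infty)$. Lemma~\ref{lemzeroone} below converts these statements about the root loop into almost sure statements. \qed

\medskip

The idea behind Theorem~\ref{thmhigh} is as follows. The arguments of~\cite{hammondone,hh} show that the meander is unlikely to come back from a subtree. We instead work in a truncated tree, where it always comes back. Consider the meander on its first arrival at a vertex $v$, and fix an offspring $w$. Excursions to the other offspring only move it to another part of the pole at $v$. What remains is a race between the bars leading to $w$ and the bars leading to the parent of $v$. These have the same intensity, so $w$ wins with probability one half unless the loop closes first. The chance of closing is controlled by a single arc of the pole. When $d\geq3$, enough offspring win for a branching argument to apply.

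\subsubsection{The structure of the rest of the paper}
Section~\ref{sectools} contains two basic tools. Section~\ref{secsojourn} turns the race into a criterion for infinite loops, which Section~\ref{sechigh} verifies in order to prove Theorem~\ref{thmhigh}. Section~\ref{secmono} proves Proposition~\ref{propmono}, and Section~\ref{seccounter} proves Theorem~\ref{thmcounter}.

\section{Decorated trees and basic tools}\label{sectools}

To treat all three theorems together, we allow finite graphs to hang from the vertices of the tree.

\begin{definition}
Take a tree with root $\phi$ in which every vertex has at least two offspring. Attach to each vertex $v$ a finite connected graph that meets everything else only at $v$; it may consist of $v$ alone. If the resulting graph $G$ has bounded degree, we call it a \emph{decorated tree}.
\end{definition}

Parents, offspring and depth always refer to the underlying tree. A tree vertex $v$ has $d_v$ offspring and depth $|v|$. For $w\ne\phi$, the edge from $w$ to its parent is $e_w$. The graph $G_{[w]}$ consists of $w$, its descendants and their decorations. The \emph{branch} of $w$ is $G_{[w]}$ together with $e_w$. The finite graph $G_n$ consists of the tree vertices of depth at most $n$ and their decorations. The loops \emph{of} a subgraph are those formed using only the bars on that subgraph.

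\begin{lemma}\label{lemtransparent}
Let $v$ be a vertex of a graph and let $H$ be a component of the graph with $v$ removed. Suppose that the bars joining $v$ to $H$ have their joints in $H$ on distinct finite loops of $H$. A meander that enters $H$ along one of these bars tours the corresponding loop, returns along the same bar, and continues on the pole at $v$ in its original direction.

In particular, in a finite graph, a branch whose top edge supports at most one bar has no effect on the loops outside it.
\end{lemma}

\noindent{\bf Proof.}
The meander leaves the joint in $H$ on one side and follows the loop of $H$ through that joint. It meets no other bar leading to $v$. Since the loop is closed, it arrives back at the joint from the other side, moving in the direction in which it left. It then recrosses the bar. Its direction has been changed twice or not at all. \qed

\begin{lemma}\label{lemzeroone}
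Let $G$ be a decorated tree. Let $\theta_v$ be the probability that the loop of $G_{[v]}$ through $(v,0)$ is infinite. If $\theta_v=0$ for all $v$, then almost surely every loop of $G$ is finite. If $\inf_v\theta_v>0$, then almost surely $G$ has an infinite loop.
\end{lemma}

\noindent{\bf Proof.}
An infinite loop visits a tree vertex $v$ of least depth. It is then a loop of $G_{[v]}$, and it contains a point $(v,h)$ with $h$ rational. Rotation invariance gives the first claim.

For the second, choose infinitely many non-root vertices $v$ with pairwise disjoint branches. Consider for each the event that $e_v$ supports no bar and $G_{[v]}$ has an infinite loop. These events are independent and have probability at least $e^{-t}\inf_v\theta_v$, so one of them occurs. \qed

\section{First sojourns: a criterion for infinite loops}\label{secsojourn}

Let $G$ be a decorated tree. Let $v$ be a tree vertex with $|v|<n$, and let $w$ be one of its offspring. Remove the branch of $w$ from $G_{[v]}\cap G_n$, and take the loop through $(v,0)$ of the remaining graph. Let $\ell_n(v,w)\in(0,1]$ be the length of the part of this loop that lies on the pole at $v$. Set
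\begin{equation}\label{eqp}
p_n(v,w)=\tfrac12\,\E\big[1-e^{-2t\,\ell_n(v,w)}\big].
\end{equation}

\begin{proposition}\label{propcrit}
Suppose that, for some $\epsilon>0$, we have $d_v\,p_n(v,w)\ge1+\epsilon$ for all such $n$, $v$ and $w$. Then the loop through $(\phi,0)$ is infinite with positive probability, and $t\in\tint^G_u$.
\end{proposition}

For the rest of this section we fix $n$ and run the upward meander from $(\phi,0)$ in $G_n$.

\subsection{Stops and sojourns}

Suppose that the meander visits a tree vertex $w\ne\phi$. The bar along which it first does so is the \emph{entry bar} of $w$, and the joint of this bar at $w$ is the \emph{entry point}. Let $A_w\subseteq\cir$ be the set of heights that the meander has covered on the pole at the parent of $w$ before this moment.

The edge $e_w$ has no further bar with height in $A_w$. We fill this gap with auxiliary points, so that the past has no influence on what follows. Let $\Xi_w$, for tree vertices $w$, be Poisson processes of intensity $t$ on $\cir$, independent of each other and of the bars.

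\begin{definition}
The set $S_w$ of \emph{stops} at $w$ consists of $\Xi_w\cap A_w$ together with the heights of the bars on $e_w$ other than the entry bar. At the root, $S_\phi=\Xi_\phi$ and the entry point is $(\phi,0)$.

The \emph{sojourn} at $w$ is the part of the meander that begins on first arrival at $w$, and ends when the meander first meets $\{w\}\times S_w$ or returns to the entry point.
\end{definition}

The sojourn at $w$ stays in $G_{[w]}$. For $w\neq\phi$, let $\hist_w$ be the $\sigma$-field generated by
\begin{itemize}
\item the bars outside the branch of $w$;
\item the processes $\Xi_x$ with $x\notin G_{[w]}$;
\item the entry bar of $w$, or the fact that there is none.
\end{itemize}
It determines the meander up to the first arrival at $w$. Let $\hist_\phi$ be trivial.

\begin{lemma}\label{lemrace}
Let $|v|<n$ and let $w$ be an offspring of $v$. On the event that $v$ is visited, the conditional probability given $\hist_v$ that the sojourn at $v$ visits $w$ equals $p_n(v,w)$.
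\end{lemma}

\noindent{\bf Proof.}
We claim that, given $\hist_v$, the set $S_v$ is a Poisson process of intensity $t$ on $\cir$, independent of the bars in $G_{[v]}$, which keep their original law. This is clear for $v=\phi$. Otherwise, condition on the bars outside the branch of $v$. They determine a closed trajectory from $(\phi,0)$, which covers certain heights on the pole at the parent of $v$ in a certain order, each once. The entry bar is the first bar on $e_v$ in this order. Given the entry bar, the other bars on $e_v$ therefore form a Poisson process on $\cir\setminus A_v$. Adding $\Xi_v\cap A_v$ proves the claim.

Now condition also on the bars of $G_{[v]}\cap G_n$ outside the branch of $w$. They determine a closed loop through the entry point of $v$. Let $\ell$ be its length on the pole at $v$. By rotation invariance, $\ell$ has the law of $\ell_n(v,w)$.

The sojourn follows this loop until it meets a stop, meets a bar on $e_w$, or completes the loop. The stops and the bars on $e_w$ are independent Poisson processes of intensity $t$. A point of one of them is met with probability $1-e^{-2t\ell}$, and the first point met is equally likely to belong to either. \qed

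\subsection{Good vertices}

Let $x$ be a tree vertex in $G_{[w]}\cap G_n$, and let $w=y_0,y_1,\dots,y_k=x$ be the path from $w$ to $x$. Say that $x$ is \emph{good from} $w$ if $w$ is visited and, for each $i<k$, the sojourn at $y_i$ visits $y_{i+1}$. Say that $x$ is \emph{good} if it is good from $\phi$. Put $\pi(w,x)=\prod_{i<k}p_n(y_i,y_{i+1})$.

The event that $y_i$ is good from $w$ belongs to $\hist_{y_i}$, and $\hist_w\subseteq\hist_{y_i}$. Repeated use of Lemma~\ref{lemrace} thus gives
\begin{equation}\label{eqfirst}
\PR\big(x\text{ is good from }w\,\big\vert\,\hist_w\big)=\pi(w,x)\,\mathbf 1\{w\text{ is visited}\}.
\end{equation}

\begin{lemma}\label{lempair}
Let $x_1\ne x_2$ have depth $n$ and last common ancestor $z$. Let $z_i$ be the offspring of $z$ on the path to $x_i$. Then
\[
\PR(x_1\text{ and }x_2\text{ are good})\le2\,\pi(\phi,z)\,\pi(z_1,x_1)\,\pi(z_2,x_2).
\]
\end{lemma}

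\noindent{\bf Proof.}
Let $F$ be the event that $z$ is good, that $z_1$ is visited while $z_2$ is still unvisited, and that $x_1$ is good from $z_1$. On $F$, the sojourn at $z_1$ ends before any visit to $z_2$. Hence $F\in\hist_{z_2}$, and (\ref{eqfirst}) gives
\[
\PR\big(F\cap\{x_2\text{ is good from }z_2\}\big)\le\PR(F)\,\pi(z_2,x_2).
\]
The event that $z$ is good belongs to $\hist_{z_1}$, so (\ref{eqfirst}) also gives $\PR(F)\le\pi(\phi,z)\pi(z_1,x_1)$. The case where $z_2$ is visited first is symmetric. \qed

\medskip

We finish with the weighted second moment method for percolation on trees, as in Lyons~\cite{lyons}.

\medskip

\noindent{\bf Proof of Proposition~\ref{propcrit}.}
Let $\Delta=\max_vd_v$, so that $p_n(v,w)\ge1/\Delta$. Let $m(x)$ be the product of $1/d_y$ over the strict ancestors $y$ of $x$. The sum of $m(x)$ over the depth-$n$ vertices of $G_{[z]}$ is $m(z)$. By hypothesis, $m(z)/\pi(\phi,z)\le(1+\epsilon)^{-|z|}$. Define
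\[
Z=\sum_{|x|=n}\frac{m(x)}{\pi(\phi,x)}\,\mathbf 1\{x\text{ is good}\}.
\]
Then $\E Z=1$ by (\ref{eqfirst}). Group pairs of vertices by their last common ancestor $z$, and apply Lemma~\ref{lempair} to the distinct pairs. This gives
\[
\E Z^2\le2\Delta^2\sum_{|z|\le n}\frac{m(z)^2}{\pi(\phi,z)}\le2\Delta^2\sum_{j\ge0}(1+\epsilon)^{-j}=\frac{2\Delta^2(1+\epsilon)}{\epsilon}.
\]
By the Cauchy--Schwarz inequality, the meander in $G_n$ reaches depth $n$ with probability at least $\delta=\epsilon/\big(2\Delta^2(1+\epsilon)\big)$. It agrees with the meander in $G$ until it does so. Letting $n\to\infty$, we see that the loop through $(\phi,0)$ is infinite with probability at least $\delta$.

Every $G_{[v]}$ satisfies the same hypothesis, so Lemma~\ref{lemzeroone} gives $t\in\tint^G_u$. \qed

\section{The arc around the entry point: the proof of Theorem~\ref{thmhigh}}\label{sechigh}

In this section $G$ has no decorations. Fix $n$, $v$ and $w$ as in (\ref{eqp}), and write $k=d_v$ and $p=p_n(v,w)$. Define
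\begin{equation}\label{eqq}
\begin{aligned}
q_k(t)&=\int_0^t\big(1+(k-1)y\big)e^{-(k+1)y}\,{\rm d}y\\
&=\frac{2k-\big(2k+(k-1)x\big)e^{-x}}{(k+1)^2},\qquad\text{where }x=(k+1)t .
\end{aligned}
\end{equation}
This function is increasing in $t$.

\begin{lemma}\label{lemarc}
We have $p\ge q_k(t)$. If $k=3$, then moreover
\[
p\ge q_3(t)+e^{-t}\int_0^ty^2e^{-3y}\,{\rm d}y .
\]
\end{lemma}

\noindent{\bf Proof.}
Consider the $k-1$ edges from $v$ to its offspring other than $w$. Call a point of the pole at $v$ a \emph{wall} if it is a joint of a bar on one of these edges and that edge supports at least two bars. Let $\Lambda$ be the length of the maximal wall-free arc containing $(v,0)$, with $\Lambda=1$ if there is no wall.

By Lemma~\ref{lemtransparent}, the loop that defines $\ell_n(v,w)$ covers this arc on both sides of $(v,0)$. So $\ell_n(v,w)\ge\Lambda$, whatever the types of the bars. (Angel's uncovered bars~\cite{angel} rest on a similar observation.) Therefore
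\begin{equation}\label{eqlambda}
p\ge\tfrac12\E\big[1-e^{-2t\Lambda}\big]=t\int_0^1e^{-2ts}\,\PR(\Lambda>s)\,{\rm d}s .
\end{equation}

An edge puts no wall in a given arc if it has no bar there, or if it has exactly one bar in total and that bar is in the arc. An arc of length $s<1$ is thus wall-free with probability
\[
g(s)=\big(e^{-ts}+tse^{-t}\big)^{k-1}.
\]
Let $a$ and $b$ be the distances from $(v,0)$ to the nearest walls below and above. Then $\PR(a>\alpha,\,b>\beta)=g(\alpha+\beta)$ for $\alpha+\beta<1$. Hence, for $s<1$,
\begin{equation}\label{eqtail}
\PR(\Lambda>s)=\PR(a>s)+\int_0^s\PR(a\in{\rm d}\alpha,\ b>s-\alpha)=g(s)-sg'(s).
\end{equation}

If we treat every joint on the $k-1$ edges as a wall, the arc can only shrink. The same calculation then applies with $e^{-(k-1)ts}$ in place of $g(s)$. Writing $y=ts$, we obtain
\[
\PR(\Lambda>s)\ge\big(1+(k-1)y\big)e^{-(k-1)y},
\]
and (\ref{eqlambda}) gives $p\ge q_k(t)$.

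For $k=3$, formula (\ref{eqtail}) and the inequality $y\le t$ give
\[
\PR(\Lambda>s)=(1+2y)e^{-2y}+2y^2e^{-t-y}-y^2e^{-2t}\ge(1+2y)e^{-2y}+y^2e^{-t-y}.
\]
Substituting in (\ref{eqlambda}) proves the second bound. \qed

\medskip

\noindent{\bf Proof of Theorem~\ref{thmhigh}.}
By Proposition~\ref{propcrit}, it suffices to show that $kp\ge1.001$ whenever $k\ge d$ and $t\ge t_d$.

Suppose first that $k\ge4$. Then $(k+1)t\ge5/2$. Since $e^{-5/2}<0.083$, Lemma~\ref{lemarc} and (\ref{eqq}) give
\[
kp\ge\frac{k\,\big(2k-0.083\cdot4.5k\big)}{(k+1)^2}\ge1.62\,\Big(\frac k{k+1}\Big)^2\ge1.62\cdot\frac{16}{25}>1.03 .
\]

Now let $k=3$, so that $t\ge13/20$ and $q_3(t)=\frac18\big(3-(3+4t)e^{-4t}\big)$. If $t\ge3/4$, then
\[
p\ge q_3(3/4)=\tfrac38(1-2e^{-3})>0.337 .
\]
For $13/20\le t\le3/4$, we use the second bound of Lemma~\ref{lemarc}. We have
\[
q_3(13/20)=\tfrac18\big(3-5.6\,e^{-2.6}\big)>0.3230
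\]
and
\[
e^{-3/4}\int_0^{13/20}y^2e^{-3y}\,{\rm d}y=\tfrac2{27}\,e^{-3/4}\big(1-4.85125\,e^{-1.95}\big)>0.0108 .
\]
Thus $p>0.3338$, and $3p>1.001$. \qed

\medskip

\noindent{\bf Remark.}
By (\ref{eqp}), we always have $p<1/2$. Proposition~\ref{propcrit} therefore cannot apply to the binary tree, however well $\ell_n$ is estimated. To treat $d=2$ by this method, one would also have to use the later visits of the meander to each vertex.

\section{Monotonicity below $t_d$: the proof of Proposition~\ref{propmono}}\label{secmono}

Here $G=\tree$. Multi-clusters were introduced in~\cite{hammondtwo}. The branching criterion below, and the uniqueness of the transition for $t<d^{-1/2}$, are due to Betz, Ehlert, Lees and Roth~\cite{belr}. We include the proof because we must go beyond $d^{-1/2}$ when $d=3$. We do so by asking for a positive derivative only where $R\ge1$.

\subsection{The branching process of exits}

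The \emph{multi-cluster} $\multi$ is the component of $\phi$ in the subgraph of edges that support at least two bars. It is a Galton--Watson tree with mean offspring at most $dt^2/2$, which is less than one for $t\le t_d$. So $\multi$ is finite, and its size has an exponential tail.

Let $\gamma$ be the loop of $\multi$ through $(\phi,0)$. A \emph{boundary edge} is an edge outside $\multi$ with an endpoint in $\multi$; it supports at most one bar. An \emph{exit} is a bar on a boundary edge that has a joint on $\gamma$. Let $R(t)$ be the mean number of exits.

\medskip

\noindent{\bf Proof of Proposition~\ref{propmono}(1).}
For each exit, repeat the construction in the descendant tree below it, starting from the joint of the exit in that tree. These trees are disjoint, and their bars are independent of those on $\multi$ and its boundary. By rotation invariance, the successive generations of exits form a Galton--Watson process with mean $R(t)$. Its offspring number is zero with positive probability, so it survives with positive probability exactly when $R(t)>1$.

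The meander follows $\gamma$ until it meets an exit. It then follows the loop of the descendant tree through that exit. If this loop is finite, the meander returns and resumes $\gamma$, by Lemma~\ref{lemtransparent}; otherwise it never returns.

If the Galton--Watson family is finite, induction from its last generation shows that the loop through $(\phi,0)$ is finite. Conversely, if that loop is finite, then it crosses every exit and the loop below each exit is finite. By induction it crosses every member of the family, so the family is finite. \qed

\subsection{The derivative of the mean}

Fix a subtree $S\ni\phi$ with $n$ edges, and integers $k_e\ge2$ for $e\in E(S)$ with sum $K$. The number of boundary edges of $S$ is $b=(d-1)(n+1)+1$. The probability that $\multi=S$, with $k_e$ bars on each edge $e$, is
\[
\frac{t^Ke^{-tn}}{\prod_ek_e!}\,\big((1+t)e^{-t}\big)^b .
\]
Given this event, the heights and types of the bars on $S$ have a law that does not depend on $t$. Each boundary edge independently supports a bar with probability $t/(1+t)$, at a uniform height. The conditional mean number of exits is therefore $\frac t{1+t}L$, where $L\in(0,b]$ does not depend on $t$. Summing over $S$ and $(k_e)$ gives
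\begin{equation}\label{eqseries}
R(t)=\sum_{n\ge0}\sum_{K\ge2n}a_{n,K}\,t^{K+1}\,y(t)^{n+1},\qquad y(t)=(1+t)^{d-1}e^{-dt}.
\end{equation}
The coefficients $a_{n,K}\ge0$ depend only on $d$ and $u$, and $a_{1,2}>0$. The part with $n=0$ is $R_0(t)=d\,t\,y(t)$.

\medskip

\noindent{\bf Proof of Proposition~\ref{propmono}(2).}
We first justify termwise differentiation. Let $N_n$ count the subtrees $S$ with $n$ edges. For $x,y>0$,
\[
\sum_Ka_{n,K}\,x^{K+1}y^{n+1}\le d(n+1)\,xy\,N_n\big((e^x-1-x)\,y\big)^n .
\]
At $(x,y)=(t,y(t))$, the quantity $N_n\big((e^x-1-x)y\big)^n$ is a constant multiple of $\PR(|E(\multi)|=n)$, so it decays exponentially. The double power series thus converges in a neighbourhood of $(t,y(t))$, as required.

We have $t\,y'(t)/y(t)=-c$, where
\[
c=c(t)=\frac{t(1+dt)}{1+t}
\]
is increasing in $t$. Applying $t\frac{\rm d}{{\rm d}t}$ multiplies the $(n,K)$ term of (\ref{eqseries}) by $K+1-(n+1)c$. For $n=0$ this factor is $1-c$. For $n\ge1$ and $c\le2$, it is at least $2n+1-(n+1)c\ge3-2c$. Hence, when $c\le2$,
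\begin{equation}\label{eqderiv}
tR'(t)\ge(1-c)R_0+(3-2c)(R-R_0).
\end{equation}

If $d\ge4$ and $t\le t_d$, then $dt^2\le1$, which is equivalent to $c\le1$. Since $R>R_0$, the right-hand side of (\ref{eqderiv}) is positive.

If $d=3$ and $t\le13/20$, then $c\le c(13/20)<1.163<7/6$. The function $R_0(t)=3t(1+t)^2e^{-3t}$ is greatest at $t=3^{-1/2}$, where its value is less than $0.77$. So $R_0<4/5$, and whenever $R\ge1$,
\[
tR'(t)\ge(3-2c)R-(2-c)R_0\ge3-2c-\tfrac45(2-c)=\frac{7-6c}5>0 .
\]
This completes the proof. \qed

\section{Cycles that disappear: the proof of Theorem~\ref{thmcounter}}\label{seccounter}

Throughout this section, $u=1$. We attach many cliques to each vertex of a regular tree. While the cliques are subcritical, the meander hardly notices them. Once they contain macroscopic cycles, they cut the poles of the tree into separate loops. This happens so abruptly that it outweighs the increase in the number of bars on the tree.

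Two earlier ideas are relevant. Brightwell, H\"aggstr\"om and Winkler~\cite{bhw} used pendant graphs to produce non-monotone phase diagrams in the hard-core and Widom--Rowlinson models. Klippel, Lees and M\"onch~\cite{klm} observed that pendant leaves disturb loops by randomizing their heights.

\subsection{The graph}

Let $N$ be large, and set
\[
d=\lfloor1.05N\rfloor,\qquad s_1=0.99/N,\qquad s_2=1.01/N .
\]
Asymptotic notation refers to $N\to\infty$. For random stirring on the complete graph $K_N$, let $N\rho(t)$ be the mean length of the cycle of a given vertex. Comparison with a branching process of mean $0.99$ gives $\rho(s_1)\le100/N$.

At $s_2$ we use Schramm's theorem~\cite[Theorem~1.1]{schramm}. Fix $c>1/2$ and compose at least $cN$ independent uniform transpositions of $N$ points. The theorem states that the ordered cycle lengths, divided by the size of the largest component of the graph of transposed pairs, converge in law to the Poisson--Dirichlet distribution with parameter one. That component contains a positive fraction of the points with high probability, by the Erd\H os--R\'enyi theorem.

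At time $s_2$, the number of transpositions exceeds $0.502N$ with probability tending to one. So there is a constant $\kappa\in(0,1]$ such that $\rho(s_2)\ge\kappa$ for all large $N$. Set
\[
r=\lceil1000/\kappa\rceil,\qquad M=\Big\lfloor\frac{2}{(rs_2)^2\rho(s_2)}\Big\rfloor,\qquad\mu=\frac{M(rs_2)^2}2 .
\]
Then $r$ is a constant, $\mu\le1/\kappa$, and $\mu\rho(s_2)\to1$.

Start from the tree in which every vertex has degree $d+1$, rooted at any vertex $\phi$. Give each tree vertex $v$ its own $M$ disjoint copies of $K_N$, and join $v$ to $r$ distinct vertices of each copy. The result is a decorated tree $G$ whose automorphism group has at most three orbits.

\subsection{Active cliques}

Call a clique attached to $v$ \emph{active} if either of the following holds:
\begin{itemize}
\item its $r$ attaching edges support at least three bars in total;
\item they support exactly two, and the joints of these two bars in the clique lie on the same loop of the clique.
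\end{itemize}
By Lemma~\ref{lemtransparent}, an inactive clique has no effect on the loops outside it.

\begin{lemma}\label{lemclique}
The following hold for all large $N$ and every tree vertex $v$.
\begin{enumerate}
\item At $t=s_1$, the probability that some clique at $v$ is active is at most $0.002$.
\item At $t=s_2$, let $U$ be an independent uniform height. In the graph formed by $v$ and its cliques, the points $(v,0)$ and $(v,U)$ lie on the same loop with probability at most $0.88$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
Fix a vertex $x$ of $K_N$ and heights $h,h'$. The mean number of vertices $y$ for which $(y,h')$ lies on the loop of $K_N$ through $(x,h)$ is $N\rho(t)$. By symmetry, each $y\ne x$ has this property with probability $\rho(t)+O(1/N)$, uniformly in $h$ and $h'$.

The number of bars on the attaching edges of a clique is Poisson with mean $rt$. Given that there are two, their heights are independent and uniform, and they lie on the same edge with probability $1/r$. For $t\in\{s_1,s_2\}$, the probability $\alpha(t)$ that a given clique is active therefore satisfies
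\[
\alpha(t)\le\frac{(rt)^2}2\Big(\rho(t)+\frac1r+O(1/N)\Big).
\]
Since $\mu/r\le0.001$, we obtain
\[
M\alpha(s_1)\le0.001+o(1),\qquad M\alpha(s_2)\le1.001+o(1).
\]
The first bound proves (1).

For (2), suppose that exactly one clique at $v$ is active and that it is attached by exactly two bars, at heights $h$ and $h'$. A meander that enters this clique along one of the two bars leaves along the other. The two arcs of the pole at $v$ cut out by $h$ and $h'$ then lie on different loops. Independent uniform heights $h,h'$ separate $0$ from $U$ with probability $1/3$. So $(v,0)$ and $(v,U)$ lie on different loops with probability at least
\[
M\cdot\frac{(rs_2)^2}2e^{-rs_2}\Big(1-\frac1r\Big)\big(\rho(s_2)-O(1/N)\big)\cdot\frac13\cdot\big(1-\alpha(s_2)\big)^{M-1}.
\]
This is at least $\frac13\cdot0.999\,e^{-1.001}-o(1)$, which exceeds $0.12$ for large $N$. \qed

\subsection{The two times}\mbox{}

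\medskip

\noindent{\bf Proof of Theorem~\ref{thmcounter}.}
At either time, the probability that some edge from a given tree vertex to one of its offspring supports two or more bars is at most $(d+1)t^2/2=O(1/N)$.

\emph{Infinite cycles at $s_1$.} If there is no such edge at $v$, and no clique at $v$ is active, then $\ell_n(v,w)=1$ by Lemma~\ref{lemtransparent}. By Lemma~\ref{lemclique}(1), this has probability at least $0.99$ for large $N$. Uniformly in $n$, $v$ and $w$,
\[
d_v\,p_n(v,w)\ge0.99\,d\,\frac{1-e^{-2s_1}}2=1.05\cdot0.99^2-o(1)>1.02 .
\]
Proposition~\ref{propcrit} gives $s_1\in\tint^G_1$.

\emph{Finite cycles at $s_2$.} Let $t=s_2$ and $a=0.89$. Fix a path $\phi=v_0,v_1,\dots,v_n$ in the tree, and write $e_i=e_{v_i}$. For $1\le i<n$, let $H_i$ be $G_{[v_i]}\cap G_n$ with the branch of $v_{i+1}$ removed. By Lemmas~\ref{lemtransparent} and~\ref{lemclique}(2), the points $(v_i,0)$ and $(v_i,U)$ lie on the same loop of $H_i$ with probability at most $0.88+O(1/N)\le a$.

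Suppose that the meander from $(\phi,0)$ in $G_n$ reaches $v_n$. Then every $e_i$ supports a bar. Moreover, if $e_i$ and $e_{i+1}$ each support exactly one bar, then the joints of these two bars at $v_i$ lie on the same loop of $H_i$. Indeed, if they did not, every entrance to $G_{[v_i]}$ would be followed by a tour of the same loop of $H_i$ and a return along $e_i$.

Condition on every $e_i$ supporting a bar, and on the set $J$ of indices $i$ for which $e_i$ supports at least two. The requirement just described applies to at least $n-1-2|J|$ values of $i$. The height differences between consecutive single bars are independent and uniform. The configurations on the graphs $H_i$ are independent and rotation invariant. The requirements are therefore independent, and each is met with probability at most $a$. Hence
\[
\PR(v_n\text{ is reached})\le\sum_{J\subseteq\{1,\dots,n\}}t^{\,n-|J|}\Big(\frac{t^2}2\Big)^{|J|}a^{\,n-1-2|J|}=\frac1a\Big(at+\frac{t^2}{2a}\Big)^n .
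\]
There are at most $(d+1)^n$ tree vertices of depth $n$, and
\[
(d+1)\Big(at+\frac{t^2}{2a}\Big)=1.05\cdot1.01\cdot0.89+o(1)<0.95 .
\]
So the probability of reaching depth $n$ tends to zero, and the loop through $(\phi,0)$ is almost surely finite. The same estimate holds in every $G_{[v]}$. By Lemma~\ref{lemzeroone}, almost surely all cycles of $\sigma_{s_2}$ are finite. Fixing any sufficiently large $N$ completes the proof. \qed

\end{document}
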